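\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Her}{\mathbb H}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Step}[1]{\medskip\noindent{\bf Step #1}\par\smallskip}
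\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title{Large $N$ dynamics of the quantized bosonic membrane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify the large $N$ limit of the Schr\"odinger dynamics of the bosonic Yang--Mills matrix model, which is the Goldstone--Hoppe quantization of the relativistic membrane, at energies that are large on the 't~Hooft scale. The zero-point motion of the off-diagonal entries survives as an attraction of constant strength between any two points. The limit is the pressureless Euler system with the pair potential $|x-y|$ or, for matrices approximating an embedded surface, the light-cone membrane equation with this nonlocal force added. Convergence holds as long as the limit is regular, for all gauge invariant states with the right initial density, currents and energy. No spectral gap is used, and the main theorem requires no relation between $N$ and the energy.
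\end{abstract}

\section{Introduction}
\label{i}

Goldstone and Hoppe \cite{Ho} proposed to quantize the relativistic membrane by replacing functions on a surface by Hermitian $N\times N$ matrices, and the Poisson bracket by the commutator. The result is a Schr\"odinger operator with a quartic potential, which is also the dimensional reduction of Yang--Mills theory. Its supersymmetric extension underlies the work of de Wit, Hoppe and Nicolai \cite{dWHN} and of Banks et al.\ \cite{BFSS}. The quantum membrane is meant to emerge as $N\to\infty$. What happens in this limit is a long-standing question, see e.g.\ Hynek \cite{Hy}.

The potential vanishes on commuting matrices. Near a commuting configuration with joint eigenvalues $x_1,\dots,x_N\in\R^d$, the off-diagonal entries are oscillators with frequencies proportional to $|x_a-x_c|$. Their zero-point energy makes the spectrum discrete for each $N$, as shown by Simon \cite{Si} and L\"uscher \cite{Lu}. The corresponding Born--Oppenheimer picture was developed for $N=2$ by Halpern and Schwartz \cite{HS}. Han, Hartnoll and Kruthoff \cite{HHK} used it to bound the large $N$ ground state energy of two matrices. Steinacker \cite{St} computed nonlocal one-loop actions generated by off-diagonal modes on fuzzy spaces. Recently, Garc\'\i a del Moral, Le\'on and Restuccia \cite{GLR} proved convergence of the spectrum as $N\to\infty$ for the quadratic approximation of a compactified supermembrane, leaving the interacting problem open. We are not aware of a derivation of the limit \emph{dynamics} of the interacting bosonic quantum model. Standard adiabatic theory, see Teufel \cite{Te}, does not provide one: there are of order $N^2$ fast modes, and their frequencies accumulate at zero.

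Let $\Her$ be the space of Hermitian $N\times N$ matrices. For complex matrices we set
\[
\tau=\frac1N\tr,\qquad \ip AC=\tau(A^*C),\qquad |A|^2=\ip AA,\qquad \{A,C\}=\frac{[A,C]}{\ii h}.
\]
For vectors of matrices the scalar product is summed over the components, and for antisymmetric arrays over $j<k$. Given $X\in\Her^d$, $d\ge2$, put $B_{jk}=\{X_j,X_k\}$. We consider the \emph{Schr\"odinger equation}
\begin{equation}\label{i1}
\ii\kappa\,\partial_t\Psi=H\Psi,\qquad H=-\frac{\kappa^2}2\Delta+\frac12|B|^2,\qquad \kappa=\frac{\lambda h}{N^2},
\end{equation}
in $L^2(\Her^d)$, where $\Delta$ is the Laplacian of the above scalar product. A \emph{state} is a normalized function in the form domain of $H$ that is invariant under $X\mapsto \mathsf UX\mathsf U^*$ for all unitary $\mathsf U$. We fix $\lambda>0$ and let $h\to0$ along a sequence, with $N=N_h$ arbitrary.

\begin{Remark}\label{Ri}
The Yang--Mills Hamiltonian at unit 't~Hooft coupling is
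\[
-\frac1{2N}\Delta_{\tr}+\frac N2\sum_{j<k}\tr\big([Z_j,Z_k]^*[Z_j,Z_k]\big),
\]
where $\Delta_{\tr}$ refers to the unnormalized trace. The substitution $Z=\ell X$, $\ell=(\lambda h^2)^{-1/3}$, turns it into $\lambda^{-1}\ell N^2H$. Thus $h\to0$ means only that the energy divided by $N^2$ is large. Membranes correspond to $h\approx1/N$, and $h$ tending to zero arbitrarily slowly corresponds to taking the 't~Hooft limit first.
\end{Remark}

The limit is described by a probability measure $\vr$, a velocity $v$ and an antisymmetric field $b$ on $\R^d$. With $\gamma=(d-1)\lambda$, they solve
\begin{align}
\partial_t\vr+\Div(\vr v)&=0,\label{i2}\\
\partial_tv_j+v\cdot\nabla v_j-\sum_{k,l}b_{lk}\partial_lb_{jk}&=-\gamma\int\frac{x_j-y_j}{|x-y|}\dd\vr(y)\quad\mbox{on }\supp\vr,\label{i3}\\
\partial_tb_{jk}+v\cdot\nabla b_{jk}-\sum_l\big(b_{lk}\partial_lv_j-b_{lj}\partial_lv_k\big)&=0.\label{i4}
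\end{align}
The integrand in \eqref{i3} is taken to be zero for $x=y$. For $b=0$ this is the pressureless Euler system with a linear pair potential. If $\vr$ is carried by an embedded closed surface $x(t,\cdot):\Sigma\to\R^d$, it is the Eulerian form of
\begin{equation}\label{i5}
\partial_t^2x_j=\sum_k\{\{x_j,x_k\},x_k\}-\gamma\int_\Sigma\frac{x_j(\sigma)-x_j(\sigma')}{|x(\sigma)-x(\sigma')|}\dd\mu(\sigma').
\end{equation}
Here $\{\cdot,\cdot\}$ is the Poisson bracket of a fixed area form on $\Sigma$, and $\mu$ is the normalized area. For $\gamma=0$ this would be the light-cone membrane equation, whose Cauchy problem was studied by Allen, Andersson and Restuccia \cite{AAR}.

We show that solutions of \eqref{i1} converge to a regular solution of (\ref{i2}--\ref{i4}) on its whole interval of regularity, provided they do so initially (Theorem \ref{T}). The proof uses the relative energy method of Dafermos \cite{Da}, applied to the Madelung variables as in Lin and Zhang \cite{LZ}. We take from Feireisl et al.\ \cite{FGSW} and B\v rezina and Feireisl \cite{BF} the device of leaving concentration errors unidentified and bounding them by the defect in the total energy. Here, however, the defect does not vanish, since it contains the zero-point energy. The main task is to compute the stress of the zero-point motion with an error that is \emph{linear} in the remaining part of the defect.

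The paper is organized as follows. In Section \ref{O}, we separate the oscillations of the off-diagonal entries from the rest of the energy and derive the identities they satisfy. Section \ref{W} contains the relative energy argument and the main theorem. In Section \ref{A}, we construct admissible initial states and regular solutions, and apply the theorem to dust and to membranes of any genus. Section \ref{C} discusses the scope of the result.

\section{Oscillations and concentrations}
\label{O}

Throughout, constants are independent of $h$, $N$ and $X$. They may depend on the test functions. We write $z=x-y$ and $\hat z=z/|z|$.

\subsection{Test functions}

We use the unitary matrices $Y_j=(X_j-\ii)(X_j+\ii)^{-1}$, and identify $\T=\R\cup\{\infty\}$ with the unit circle by the same map. Let $\mathbb F$ be the free group generated by $Y_1,\dots,Y_d$. Let $\cA$ be the $*$-algebra of series
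\[
F=\sum_{\omega\in\mathbb F}c_\omega\,\omega,\qquad \sum_\omega|c_\omega|(1+|\omega|)^s<\infty\quad\mbox{for all }s,
\]
where $|\omega|$ is the length of the word. Each $F\in\cA$ defines a matrix $F(X)$ that is bounded in the operator norm $\|\cdot\|_{\rm op}$. The \emph{symbol} of $F$ is the function $F(x)\in C^\infty(\T^d)$ obtained for $N=1$. Every $\phi\in C^\infty(\T^d)$, in particular every $\phi\in C_c^\infty(\R^d)$, is the symbol of an element $\phi(X)\in\cA$. To obtain it, expand $\phi$ in a Fourier series, use the monomials $Y_1^{k_1}\cdots Y_d^{k_d}$, and take the Hermitian part if $\phi$ is real.

Similarly, $\cA_2$ denotes the rapidly decaying series in $\omega\otimes\omega'$. The element $F\otimes G$ acts on matrices by $A\mapsto F(X)AG(X)$, and has the symbol $F(x)G(y)$ on $\T^{2d}$. Composition multiplies symbols. If $\mathsf S\in\cA_2$ and $F\in\cA$, then $\mathsf SF\in\cA$ has the symbol $\mathsf S(x,x)F(x)$. Coefficients may depend smoothly on $t$, with the same decay for all time derivatives.

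We have $DY_j[A]=\mathsf T_jA_j$, where
\[
\mathsf T_j=\frac1{2\ii}(1-Y_j)\otimes(1-Y_j)\quad\mbox{has the symbol}\quad\theta_j=\frac{2\ii}{(x_j+\ii)(y_j+\ii)}.
\]
By the Leibniz rule, $DF[A]=\sum_j(\partial_jF)A_j$ with $\partial_jF\in\cA_2$. These are Voiculescu's free difference quotients \cite{Vo}. We use this formula for non-Hermitian $A$ as well. Checking on generators gives
\begin{gather}
\sum_j\partial_jF(x,y)\,z_j=F(x)-F(y),\qquad\partial_jF(x,x)=\frac{\partial F}{\partial x_j}(x),\label{O1}\\
\{F,X_k\}=\sum_l(\partial_lF)B_{lk},\qquad[Y_j,Y_k]=\ii h\,\mathsf T_j\mathsf T_kB_{jk}.\label{O2}
\end{gather}
A word $\omega$ can be ordered by at most $|\omega|^2$ transpositions. Hence
\begin{equation}\label{O3}
|F(X)|\le Ch|B|\quad\mbox{whenever $F\in\cA$ has zero symbol.}
\end{equation}
Likewise $|(\tau\otimes\tau)\mathsf S|\le Ch|B|$ if $\mathsf S\in\cA_2$ has zero symbol. Finally, for an orthonormal basis $e_a$ of $\Her$,
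\begin{equation}\label{O4}
\sum_a\tau(e_aAe_aC)=N^2\tau(A)\tau(C).
\end{equation}

\subsection{A priori bounds and balance laws}

Let $\Psi=\Psi_h(t)$, $t\in[0,T]$, be states solving \eqref{i1} with energy bounded uniformly in $h$. Let $\E$ denote the expectation with respect to $|\Psi(t)|^2\dd X$. Define $u,w\in\Her^d$ by
\[
\kappa\nabla\Psi=(w+\ii u)\Psi,
\]
with $u=w=0$ where $\Psi=0$. The conserved energy is
\begin{equation}\label{O5}
\langle H\rangle=\frac12\E\big(|u|^2+|w|^2+|B|^2\big)\le C.
\end{equation}
This is the only a priori bound that we use. Note that $DB[A]_{jk}=\{X_j,A_k\}-\{X_k,A_j\}$.

\begin{Lemma}\label{LM}
Let $W\in\cA^d$ and $\mathsf S\in\cA_2^{d\times d}$. Let $G(t,X)$ be a smooth scalar function such that $G$ and its first derivatives are bounded by $C_h(1+|B|)$. Then
\begin{align}
\frac{\rm d}{{\rm d}t}\E G&=\E\big(\partial_tG+DG[u]\big),\label{M1}\\
\frac{\rm d}{{\rm d}t}\E\ip uW&=\E\big(\ip u{\partial_tW+DW[u]}+\ip w{DW[w]}-\ip B{DB[W]}\big)+O(h),\label{M2}\\
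\E\ip wW&=-\frac{\lambda h}2\,\E\sum_j(\tau\otimes\tau)(\partial_jW_j),\label{M3}\\
\E\ip w{\mathsf Su}&=\E\ip u{\mathsf Sw}+O(h),\label{M4}\\
\sum_j[X_j,u_j]&=\sum_j[X_j,w_j]=0.\label{M5}
\end{align}
\end{Lemma}

\begin{proof}
The density $n=|\Psi|^2$ satisfies $\kappa\nabla n=2nw$ and, in the sense of distributions,
\[
\partial_tn+\Div(nu)=0,\qquad
\partial_t(nu)+\Div\big(n\,u\otimes u+n\,w\otimes w\big)+n\nabla\frac{|B|^2}2=\frac{\kappa^2}4\nabla\Delta n.
\]
These standard identities extend from the domain of $H$ to its form domain by density. We may test them with $G$ and $W$ by means of a cut-off at infinity, since $|DB[W]|\le C|B|$ by \eqref{O2}. This gives \eqref{M1}, and also \eqref{M2} with the remainder $\frac\kappa2\E\,D(\Div W)[w]$. By \eqref{O4},
\[
\Div W=N^2\sum_j(\tau\otimes\tau)(\partial_jW_j).
\]
As $\kappa N^2=\lambda h$, the remainder is $O(h)$. The same formula and an integration by parts yield \eqref{M3}.

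Let $S_{ac}$ be the entries of $\mathsf S$ in an orthonormal basis of $\Her^d$. Then
\[
\begin{split}
2\ii\,\E\big(\ip w{\mathsf Su}-\ip u{\mathsf Sw}\big)
&=\kappa^2\sum_{a,c}\int S_{ac}\big(\partial_a\overline\Psi\,\partial_c\Psi-\partial_c\overline\Psi\,\partial_a\Psi\big)\\
&=-\kappa^2\sum_{a,c}\int\overline\Psi\big(\partial_aS_{ac}\,\partial_c\Psi-\partial_cS_{ac}\,\partial_a\Psi\big).
\end{split}
\]
By \eqref{O4}, the vectors $(\sum_a\partial_aS_{ac})_c$ and $(\sum_c\partial_cS_{ac})_a$ have length at most $CN^2$. So the right-hand side is $O(\kappa N^2)$, which is \eqref{M4}. Finally, \eqref{M5} says that $\nabla\Psi$ is orthogonal to the gauge orbits.
\end{proof}

\subsection{The limit space}

We denote by $\Lim$ the limit along a fixed free ultrafilter on the sequence $h\to0$. The functional $\mathsf S\mapsto\Lim\E(\tau\otimes\tau)\mathsf S$ is positive, and it vanishes on elements with zero symbol. By Bochner's theorem there are probability measures $\pi_t$ on $\T^{2d}$ such that
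\begin{equation}\label{O6}
\Lim\E\,(\tau\otimes\tau)\mathsf S=\int\mathsf S(x,y)\dd\pi_t .
\end{equation}
By \eqref{M1}, these expectations are Lipschitz in $t$ uniformly in $h$. So $\pi_t$ is weakly continuous, and $\Lim$ commutes with integration of \eqref{O6} in time.

Let $I\subset[0,T]$ be either a compact interval with the Lebesgue measure, or a single point with unit mass. Let $\cH$ be the Hilbert space of sequences $U=(U_h(t,X))$ of complex matrices with $\sup_h\int_I\E|U_h|^2\dd t<\infty$, taken modulo null vectors of
\[
(U,V)=\Lim\int_I\E\ip{U_h}{V_h}\dd t,\qquad\|U\|^2=(U,U).
\]
The components of $u$, $w$ and $B$ belong to $\cH$. So does $h^{-1}F$ if $F\in\cA$ has zero symbol.

The algebra $\cA_2$ acts on $\cH$. Let $\cH_c$ consist of the vectors that are fixed under left and right multiplication by every word in the commutator subgroup $[\mathbb F,\mathbb F]$. Let $\mathsf P$ be the orthogonal projection onto $\cH_c$. The commutator subgroup is normal, so $\mathsf P$ commutes with $\cA_2$. On $\cH_c$, the $2d$ unitary operators $Y_j\otimes1$, $1\otimes Y_j$ commute with each other and with multiplication by $t$. By the spectral theorem, every bounded Borel function of $(t,x,y)\in I\times\T^{2d}$ acts on $\cH_c$, and the elements of $\cA_2$ act through their symbols. We set
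\[
\cO=\{(x,y)\in\R^d\times\R^d:\ x\ne y\},\qquad U'=1_\cO\,\mathsf PU,\qquad U''=U-U'.
\]
This decomposition is orthogonal and commutes with $\cA_2$.

\begin{Remark}
The part $U'$ describes matrix entries that join two distinct points. Its spectral measure plays the role of the H-measures of Tartar \cite{Ta} and G\'erard \cite{Ge}. The part $U''$ contains the diagonal, the mass at infinity, and concentrations on small blocks where the $X_j$ do not commute.
\end{Remark}

For $F\in\cA$, the commutator $[Y_j,F]$ vanishes in $\cH$ by \eqref{O3}. Hence $\theta_jz_jF'=0$ for all $j$, which means
\begin{equation}\label{O7}
F'=0\quad\mbox{for every }F\in\cA.
\end{equation}
Next, divide the Jacobi identity for $Y_j,Y_k,Y_l$ by $h$ and use \eqref{O2}. As $\theta_j\ne0$ on $\cO$, we get
\begin{equation}\label{O8}
\hat z_jB'_{kl}+\hat z_kB'_{lj}+\hat z_lB'_{jk}=0.
\end{equation}
Define symbols on $\cO$ by
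\[
JA=-\ii\,\hat z\wedge A,\qquad(a\wedge c)_{jk}=a_jc_k-a_kc_j,\qquad\Pi=J^*J=1-\hat z\otimes\hat z.
\]
Contracting \eqref{O8} with $\hat z_j$, we obtain
\begin{equation}\label{O9}
B'=J\alpha,\qquad\mbox{where }\alpha:=J^*B'=\Pi\alpha,\qquad\|\alpha\|=\|B'\|.
\end{equation}

\subsection{Localization}

We need test functions that do not see the part $U''$. The cut-off used to construct them is modelled on the quasicentral approximate units of Arveson \cite{Ar}.

\begin{Lemma}\label{LL}
Let $g=(g_{jk})_{j<k}$ be continuous with compact support in $I\times\cO$, and write $g\xi=\sum_{j<k}g_{jk}\xi_{jk}$. There is a sequence $W^n\in\cA$ with zero symbols such that, strongly in $\cH$,
\begin{equation}\label{L1}
h^{-1}W^n\to gB',\qquad DW^n[u]\to|z|\,gJu',\qquad DW^n[w]\to|z|\,gJw',
\end{equation}
\begin{equation}\label{L2}
h^{-1}[X_l,W^n]\to z_l\,gB'\quad\mbox{for all }l.
\end{equation}
Moreover, the symbol of $DW^n$ converges to $|z|\,gJ$ uniformly on $I\times\T^{2d}$.
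\end{Lemma}

\begin{proof}
Take $\mathsf Q_{jk}\in\cA_2$ with symbols $q_{jk}$, and put $V=-\ii\sum_{j<k}\mathsf Q_{jk}[Y_j,Y_k]$. Then $V$ has zero symbol and $h^{-1}V=\sum_{j<k}\mathsf Q_{jk}\mathsf T_j\mathsf T_kB_{jk}$. The symbol of $DV$ is
\begin{equation}\label{L3}
A\mapsto-\ii\sum_{j<k}q_{jk}\,\theta_j\theta_k\,(z\wedge A)_{jk}.
\end{equation}
The functions $\theta_j$ and $\theta_jz_j$ are smooth on $\T^{2d}$.

Let $\mathcal G$ be the finite set consisting of $V$, $V^*$ and all $\omega-1$ with $\omega\in[\mathbb F,\mathbb F]$, $|\omega|\le K$. Put
\[
\Gamma=c\sum_{G\in\mathcal G}GG^*,\qquad Z=(1-\Gamma)^n,\qquad W=ZVZ,
\]
where $c>0$ is so small that $0\le\Gamma(X)\le1$. The symbol of $Z$ is $1$, so $DW$ has the symbol \eqref{L3} as well. Since $s(1-s)^{2n}\le1/n$ on $[0,1]$,
\begin{equation}\label{L4}
\|ZV\|_{\rm op}+\|VZ\|_{\rm op}\le Cn^{-1/2}.
\end{equation}
For $A\in\cH^d$ we have
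\[
DZ[A]=-c\sum_{G\in\mathcal G}\ \sum_{a+a'=n-1}(1-\Gamma)^a\big(DG[A]\,G^*+G\,D(G^*)[A]\big)(1-\Gamma)^{a'}.
\]
As $cGG^*\le\Gamma$, left multiplication by $G$ on $\cH$ is the product of $\Gamma^{1/2}$ and a bounded operator. The functions $\sqrt{as}\,(1-s)^a$ are uniformly bounded on $[0,1]$ and tend to zero pointwise as $a\to\infty$. Therefore $\|(1-\Gamma)^aG\xi\|=o(a^{-1/2})$ for each $\xi\in\cH$. In the same way, $\|\xi G^*(1-\Gamma)^a\|=o(a^{-1/2})$. It follows that $\|DZ[A]\|=o(n^{1/2})$. Together with \eqref{L4}, this gives
\[
\big\|DW[A]-Z\,DV[A]\,Z\big\|\to0\quad\mbox{as }n\to\infty.
\]

The operators $Z\otimes Z$ converge strongly to the projection onto $\{\xi:\Gamma\xi=\xi\Gamma=0\}$. This subspace contains $\cH_c$. Its elements are fixed on both sides by all $\omega\in[\mathbb F,\mathbb F]$ with $|\omega|\le K$. Hence the projection tends strongly to $\mathsf P$ as $K\to\infty$. Letting first $n\to\infty$ and then $K\to\infty$, we get
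\[
h^{-1}W\to\sum_{j<k}q_{jk}\theta_j\theta_k\,\mathsf PB_{jk},\qquad DW[A]\to-\ii\sum_{j<k}q_{jk}\theta_j\theta_k\,(z\wedge\mathsf PA)_{jk}.
\]
Now let $q_{jk}\to g_{jk}/(\theta_j\theta_k)$ uniformly, and choose a diagonal sequence for the finitely many vectors $A=u$, $A=w$ and $A=B_{l\cdot}=(B_{lk})_k$. This proves \eqref{L1} and the statement on symbols. Finally, by \eqref{O2} and \eqref{O8},
\[
h^{-1}[X_l,W^n]=\ii\,DW^n[B_{l\cdot}]\to g\,(z\wedge B'_{l\cdot})=z_l\,gB'.\qedhere
\]
\end{proof}

\subsection{The limit $h\to0$}

We now insert these test functions in Lemma \ref{LM}. In each case we apply $\Lim$ first and then let $n\to\infty$. Let $S$ be a continuous $d\times d$ matrix function with compact support in $I\times\cO$. When $g$ is vector valued, Lemma \ref{LL} is applied to each of its rows.

\Step 1
Divide \eqref{M3} by $h$ and take $g=SJ^*$. The result is the uncertainty relation
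\begin{equation}\label{V1}
(w',S\alpha)=-\frac\lambda2\int_I\int_\cO|z|\tr(S\Pi)\dd\pi_t\dd t.
\end{equation}

\Step 2
By \eqref{M5}, $\sum_l\ip{u_l}{[X_l,W]}=0$ for every $W\in\cA$, and the same holds for $w$. Take the row $g=|z|^{-2}z^{\rm T}S^*J^*$ and use \eqref{L2}. After complex conjugation,
\begin{equation}\label{V2}
\big(\alpha,S(1-\Pi)u'\big)=\big(\alpha,S(1-\Pi)w'\big)=0.
\end{equation}

\Step 3
By \eqref{M4}, $(w,\mathsf Su)=(u,\mathsf Sw)$ for all $\mathsf S\in\cA_2^{d\times d}$. The proof of Lemma \ref{LL} shows that $\mathsf P$ lies in the strong closure of $\cA_2$. Hence so do the entries of $S\mathsf P$, and
\begin{equation}\label{V3}
(w',Su')=(u',Sw').
\end{equation}

\Step 4
Let $I$ be an interval. Integrate \eqref{M2} over $I$ with $g=|z|^{-1}SJ^*$. The boundary terms and the term with $\partial_tW^n$ are $O(h)$ by \eqref{O3}. By \eqref{L2}, $DB[W^n]\to JS\alpha$. We obtain
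\begin{equation}\label{V4}
(u',S\Pi u')+(w',S\Pi w')=(\alpha,S\alpha).
\end{equation}
This is a localized virial theorem, cf.\ Bornemann \cite{Bo} for classical constrained systems.

\Step 5
Again let $I$ be an interval. Use \eqref{M1} with $G=h^{-1}\ip{W^n_1}{W^n_2}$. Here $W^n_1$ corresponds to $g=\chi J^*$, where $\chi$ is a real cut-off equal to $1$ on $\supp S$, and $W^n_2$ corresponds to $g=|z|^{-1}SJ^*$. Both $\E G$ and $\E\partial_tG$ are $O(h)$. Thus $(\Pi u',S\alpha)+(\alpha,S\Pi u')=0$. In view of \eqref{V2},
\begin{equation}\label{V5}
(u',S\alpha)+(\alpha,Su')=0.
\end{equation}

Taking scalar $S\nearrow1$ in \eqref{V1} shows that $\int_I\int_\cO|z|\dd\pi_t\dd t<\infty$. So all terms above are integrals of $S$ against finite measures on $I\times\cO$. We have proved the following.

\begin{Proposition}\label{PV}
For every bounded Borel matrix function $S$ on $I\times\cO$, the identities \eqref{V1}, \eqref{V2} and \eqref{V3} hold. If $I$ is an interval, so do \eqref{V4} and \eqref{V5}.
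\end{Proposition}

\section{Convergence to regular solutions}
\label{W}

\begin{Definition}\label{DR}
A \emph{regular solution} of (\ref{i2}--\ref{i4}) on $[0,T]$ is a triple $[\vr,v,b]$ with the following properties.
\begin{itemize}
\item The fields $v,b$ are real, smooth on $[0,T]\times\R^d$, and vanish for large $|x|$.
\item The measure $\vr_t$ is the image of a compactly supported probability measure $\vr_0$ under the flow $\Xi_t$ of $v$.
\item Equation \eqref{i4} holds everywhere, and \eqref{i3} holds on $\supp\vr_t$.
\item Either (a) $\sup_x\int|x-y|^{-1}\dd\vr_0(y)<\infty$, or (b) $\vr_0$ has finite support.
\end{itemize}
\end{Definition}

The flow is bi-Lipschitz, so (a) and (b) persist uniformly on $[0,T]$. We put
\[
\cU(\vr)=\frac\gamma2\iint|x-y|\dd\vr(x)\dd\vr(y).
\]

\begin{Definition}\label{DC}
Let $\vr$ be a compactly supported probability measure and $v,b\in C_c^\infty(\R^d)$. States $\Psi_h$ \emph{converge to} $[\vr,v,b]$ if, for all $F\in\cA$,
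\begin{gather}
\E\Big|\tau F(X)-\int F\dd\vr\Big|\to0,\label{C1}\\
\E\,\tau\big(F(X)u_j\big)\to\int Fv_j\dd\vr,\qquad\E\,\tau\big(F(X)B_{jk}\big)\to\int Fb_{jk}\dd\vr,\label{C2}\\
\langle H\rangle\to\frac12\int\big(|v|^2+|b|^2\big)\dd\vr+\cU(\vr).\label{C3}
\end{gather}
\end{Definition}

The first quantity in \eqref{C2} is the quantum expectation of the symmetrized product of $F(X)$ with the momentum matrix.

\subsection{Relative energy}

From now on, $v$ and $b$ also stand for the Hermitian matrices $v(t,X)$ and $b(t,X)$. We set $p=u-v$ and $\beta=B-b$. The \emph{relative energy} is
\begin{equation}\label{W1}
\cK_h=\frac12\E\big(|p|^2+|w|^2+|\beta|^2\big)=\langle H\rangle-\E\ip uv-\E\ip Bb+\frac12\E\big(|v|^2+|b|^2\big),
\end{equation}
and $\cK=\Lim\cK_h$.

\subsubsection{Coercivity}

By \eqref{O7}, $p'=u'$ and $\beta'=B'=J\alpha$. Put
\[
r=w'+\alpha .
\]
Relation \eqref{V1} with $S=1$ reads $(w',\alpha)=-\frac\gamma2\int_I\int_\cO|z|\dd\pi_t\dd t$. Therefore
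\begin{equation}\label{W2}
\Lim\int_I\cK_h\dd t=\frac12\big(\|p\|^2+\|r\|^2+\|w''\|^2+\|\beta''\|^2\big)+\frac\gamma2\int_I\int_\cO|z|\dd\pi_t\dd t.
\end{equation}

\begin{Lemma}\label{LE}
States converge to $[\vr,v,b]$ if and only if \eqref{C1} holds and $\limsup\cK_h\le\cU(\vr)$. In that case $\cK_h\to\cU(\vr)$, $\E|p|^2\to0$ and $\E|\beta|^2\to\cU(\vr)$.
\end{Lemma}

\begin{proof}
If the states converge, then $\cK_h\to\cU(\vr)$ by \eqref{W1}. Conversely, a bound on $\cK_h$ implies \eqref{O5}, and \eqref{C1} implies $\pi=\vr\otimes\vr$. By \eqref{W2} with $I$ a point, we get $\cK=\cU(\vr)$ and $p=r=w''=\beta''=0$. By \eqref{O7}, $(F^*,\beta)=(F^*,\beta'')=0$ for all $F\in\cA$. Moreover, $\|\beta\|=\|\alpha\|=\|w\|$, so $\|\beta\|^2=\cU(\vr)$. These facts hold for every ultrafilter. This gives \eqref{C2} and the last assertions, and \eqref{C3} follows from \eqref{W1}.
\end{proof}

\subsubsection{Relative energy balance}

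Let $[\vr,v,b]$ be a regular solution. Define matrices over $\cA_2$ by
\[
(\mathsf L\xi)_{jk}=\sum_l\big((\partial_lv_j)\xi_{lk}-(\partial_lv_k)\xi_{lj}\big),\qquad(\mathsf M\xi)_j=\sum_{k,l}(\partial_lb_{jk})\xi_{lk}.
\]
By \eqref{O2} and the cyclicity of the trace,
\begin{equation}\label{W3}
DB[v]=\mathsf LB,\qquad\ip b{DB[A]}=-\ip A{\mathsf MB}\quad\mbox{for }A\in\Her^d.
\end{equation}
We differentiate the last expression in \eqref{W1}, using the conservation of energy, \eqref{M1} and \eqref{M2}. By \eqref{W3},
\[
\ip B{DB[v]}-\ip b{DB[u]}=\ip\beta{\mathsf LB}+\ip p{\mathsf MB},
\]
and we find
\[
\frac{{\rm d}\cK_h}{{\rm d}t}=\E\Big(\ip\beta{\mathsf LB-\partial_tb-Db[u]}+\ip p{\mathsf MB-\partial_tv-Dv[u]}-\ip w{Dv[w]}\Big)+O(h).
\]
In particular, $\cK_h$ is Lipschitz in $t$ uniformly in $h$, and the left-hand side of \eqref{W2} equals $\int_I\cK\dd t$.

Substitute $u=v+p$ and $B=b+\beta$. By \eqref{O1} and \eqref{i4}, the element $\partial_tb+Db[v]-\mathsf Lb$ has zero symbol, so it vanishes in the limit. The symbol of
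\[
R=\partial_tv+Dv[v]-\mathsf Mb\in\cA^d
\]
is the left-hand side of \eqref{i3}. With $I=[0,t]$, we obtain
\begin{equation}\label{W4}
\cK(t)-\cK(0)=Q(p,w,\beta)-(p,R),
\end{equation}
where
\[
Q(p,w,\beta)=(\beta,\mathsf L\beta)-(w,Dv[w])-(p,Dv[p])+(p,\mathsf M\beta)-(\beta,Db[p]).
\]

\subsubsection{The energy defect}

Choose $\vt_0\in C_c^\infty(\R^{2d})$, symmetric in $(x,y)$, with $0\le\vt_0\le1$. In case (a), let $\vt_0=1$ near $\supp\vr_0\times\supp\vr_0$. In case (b), let $\vt_0=1$ near the off-diagonal points of this set and $\vt_0=0$ near the diagonal. Put $\vt(t,x,y)=\vt_0(\Xi_t^{-1}x,\Xi_t^{-1}y)$ and define the \emph{energy defect}
\[
\cD(t)=\cK(t)-\frac\gamma2\int\vt|z|\dd\pi_t .
\]
It is continuous in $t$. By \eqref{W2}, $\cD\ge0$ and
\begin{equation}\label{W5}
\int_I\cD\dd s=\frac12\big(\|p\|^2+\|r\|^2+\|w''\|^2+\|\beta''\|^2\big)+\frac\gamma2\int_I\int_\cO(1-\vt)|z|\dd\pi_s\dd s.
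\end{equation}

\subsection{A Gronwall argument}

Suppose that $\Psi_h(0)$ converges to $[\vr_0,v(0),b(0)]$. Then $\pi_0=\vr_0\otimes\vr_0$, and $\cD(0)=0$ by Lemma \ref{LE}. We keep $I=[0,t]$.

\Step 1
We compute $Q$ up to errors controlled by \eqref{W5}. The decomposition of $\cH$ commutes with $\cA_2$, so
\[
Q(p,w,\beta)=Q(u',w',J\alpha)+Q(p'',w'',\beta'').
\]
The second summand and the term $(u',Dv[u'])$ are bounded by $C\int_0^t\cD$.

The mixed terms in the first summand have the form $(u',S\alpha)$ or $(\alpha,Su')$ with $S$ bounded. Insert $w'=r-\alpha$ in \eqref{V3} and combine with \eqref{V5}. This gives
\[
2(u',S\alpha)=-2(\alpha,Su')=(u',Sr)-(r,Su').
\]
So the mixed terms are bounded by $C\int_0^t\cD$ as well.

Let $m_{jl}(t,x,y)$ be the symbol of $\partial_lv_j$. By \eqref{O1}, $mz=v(x)-v(y)$. Hence
\[
\eta:=\hat z\cdot m\hat z=\frac{z\cdot(v(x)-v(y))}{|z|^2}
\]
is real and bounded on $\cO$. The symbol of $\mathsf L$ maps $a\wedge c$ to $ma\wedge c+a\wedge mc$. Since $\hat z\cdot\alpha=0$, we get $J^*\mathsf LJ\alpha=\eta\alpha+\Pi m\alpha$. Thus the remaining terms of $Q$ are
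\[
(\alpha,m\alpha)-(w',mw')+(\alpha,\eta\alpha).
\]
By \eqref{V4} and \eqref{V2},
\[
(\alpha,m\alpha)-(w',mw')=(u',m\Pi u')-\big(w',m(1-\Pi)w'\big)=(u',m\Pi u')-\big(r,m(1-\Pi)r\big).
\]
Expanding $(r,\eta\Pi r)$ and using \eqref{V4} and \eqref{V1} with $S=\eta$, we also get
\[
2(\alpha,\eta\alpha)=\gamma\int_0^t\int_\cO\eta|z|\dd\pi_s\dd s+(r,\eta\Pi r)+(u',\eta\Pi u').
\]
The last term of \eqref{W5} allows us to insert $\vt$ in the integral. So \eqref{W4} becomes
\begin{equation}\label{W6}
\cK(t)-\cK(0)\le\frac\gamma2\int_0^t\int_\cO\vt\,\eta|z|\dd\pi_s\dd s-(p,R)+C\int_0^t\cD\dd s.
\end{equation}

\Step 2
Next we differentiate the zero-point energy. For $0<\delta\le1$, choose $\mathsf S_\delta\in\cA_2$ with the symbol
\[
\Phi_\delta=\frac\gamma2\,\vt\,\sqrt{|z|^2+\delta^2},
\]
and put $G_\delta(t,X)={\rm Re}\,(\tau\otimes\tau)\mathsf S_\delta$. Apply \eqref{M1} with $u=v+p$. The function $\vt$ is transported by the flow, so \eqref{O1} and \eqref{O6} give
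\[
\Big[\int\Phi_\delta\dd\pi_s\Big]_{s=0}^{s=t}=\frac\gamma2\int_0^t\int\vt\,\frac{z\cdot(v(x)-v(y))}{\sqrt{|z|^2+\delta^2}}\dd\pi_s\dd s+(p,\nabla G_\delta).
\]
Subtracting this from \eqref{W6} and letting $\delta\to0$, we obtain
\begin{equation}\label{W7}
\cD(t)\le C\int_0^t\cD\dd s+\|p\|\,\limsup_{\delta\to0}\|R+\nabla G_\delta\|.
\end{equation}

\Step 3
To estimate the last term, we compare the distribution of $X$ with $\vr$. We use the superposition principle \cite[Theorem 8.2.1]{AGS}. It states that a weakly continuous curve of probability measures on a Euclidean space, solving the continuity equation with a square integrable velocity, is the family of marginals of a random integral curve of that velocity. So there is a random path $X(s)$ with $\dot X=u(s,X)$ such that $X(s)$ has the law $|\Psi(s)|^2\dd X$.

Let $\tilde X$ solve $\partial_s\tilde X=v(s,\tilde X)$ with $\tilde X(0)=X(0)$. The map $X\mapsto v(s,X)$ is Lipschitz uniformly in $N$. Hence
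\begin{equation}\label{W8}
\E|X(s)-\tilde X(s)|^2\le C\int_0^s\E|p|^2\dd s'.
\end{equation}
By \eqref{W3}, $|B(\tilde X(s))|\le C|B(X(0))|$. If $\phi$ is a smooth solution of $\partial_s\phi+v\cdot\nabla\phi=0$ on $\T^d$, then \eqref{O1} and \eqref{O3} give
\[
\Big|\frac{\rm d}{{\rm d}s}\tau\phi(s,\tilde X(s))\Big|\le Ch|B(X(0))|.
\]
The value of $\phi$ at time $s$ can be prescribed. Using \eqref{C1} at time zero, we conclude that
\begin{equation}\label{W9}
\E\Big|\tau F(\tilde X(s))-\int F\dd\vr_s\Big|\to0\quad\mbox{for all }F\in\cA,\ s\in[0,T].
\end{equation}

\Step 4
Fix $s$ and $\delta$. Consider first deterministic sequences $X^h,\tilde X^h$ such that
\begin{equation}\label{W10}
h|B(X^h)|\to0,\qquad\tau\,\omega(\tilde X^h)\to\int\omega\dd\vr_s\quad\mbox{for all }\omega\in\mathbb F.
\end{equation}
We claim that
\begin{equation}\label{W11}
\big|(R+\nabla G_\delta)(X^h)\big|^2\le C|X^h-\tilde X^h|^2+\varepsilon_\delta(s)+o(1),
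\end{equation}
where $C$ is independent of $s$ and $\delta$, and $\varepsilon_\delta(s)\to0$ boundedly as $\delta\to0$.

It suffices to argue along subsequences. The functional $F\otimes G\mapsto\tau\big(F(X^h)G(\tilde X^h)\big)$ is positive, and by \eqref{W10} its limit depends only on the symbols. So the limit is given by a probability measure $\nu(x,\tilde x)$ on $\T^{2d}$. Its second marginal is $\vr_s$, and we call the first one $\varsigma$. Let $\dist$ be the chordal distance on $\T^d$. Then
\begin{equation}\label{W12}
\int\dist(x,\tilde x)^2\dd\nu=\lim\sum_j\big|Y_j(X^h)-Y_j(\tilde X^h)\big|^2\le4\liminf|X^h-\tilde X^h|^2.
\end{equation}
For $F\in\cA$, the gradient of $\tau F(X)$ is an element of $\cA^d$ with the symbol $\nabla F$. Applying this to each term of $\mathsf S_\delta$ and using the symmetry of $\Phi_\delta$, we get
\begin{equation}\label{W13}
\big|(R+\nabla G_\delta)(X^h)\big|^2\to\int\Big|R(x)+\int k_\delta(x,y)\dd\varsigma(y)\Big|^2\dd\varsigma(x),\qquad k_\delta=2\nabla_x\Phi_\delta.
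\end{equation}
On $\supp\vr_s\times\supp\vr_s$, the kernel $k_\delta$ converges boundedly to $k_0=\gamma\hat z$, with $k_0=0$ on the diagonal. By \eqref{i3}, for $\nu$-a.a.\ $(x,\tilde x)$ the expression inside the modulus in \eqref{W13} equals
\begin{equation}\label{W14}
R(x)-R(\tilde x)+\int\big(k_\delta(x,y)-k_\delta(\tilde x,\tilde y)\big)\dd\nu(y,\tilde y)+\int(k_\delta-k_0)(\tilde x,\tilde y)\dd\vr_s(\tilde y).
\end{equation}
The last integral contributes $\varepsilon_\delta(s)=C\iint|k_\delta-k_0|^2\dd\vr_s\dd\vr_s$. The function $R$ is Lipschitz on $\T^d$.

In case (b), $k_\delta$ is Lipschitz uniformly in $\delta$. In case (a), $k_\delta$ is supported in a fixed compact set, with $|k_\delta|\le C$ and $|\nabla k_\delta|\le C/|z|$. Therefore
\[
|k_\delta(x,y)-k_\delta(\tilde x,\tilde y)|\le C\,\frac{\dist(x,\tilde x)+\dist(y,\tilde y)}{|\tilde x-\tilde y|}\quad\mbox{for }\tilde x,\tilde y\in\supp\vr_s.
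\]
By (a) and Schur's test, the kernel $|\tilde x-\tilde y|^{-1}$ defines a bounded operator on $L^2(\nu)$. In both cases, the norm in $L^2(\nu)$ of \eqref{W14} without its last integral is at most $C\|\dist\|_{L^2(\nu)}$. With \eqref{W12}, this proves \eqref{W11}.

The random pair $X(s),\tilde X(s)$ satisfies \eqref{W10} in probability, by \eqref{O5} and \eqref{W9}. Hence every subsequence has a further subsequence along which \eqref{W10} holds almost surely, on a common probability space. The left-hand side of \eqref{W11} is bounded, so we may take expectations. By \eqref{W8},
\[
\E|R+\nabla G_\delta|^2(s)\le C\int_0^s\E|p|^2\dd s'+\varepsilon_\delta(s)+o(1).
\]
Integrating in $s$ and using dominated convergence, we get $\limsup_{\delta\to0}\|R+\nabla G_\delta\|\le C\|p\|$.

\Step 5
Now \eqref{W7} and \eqref{W5} give $\cD(t)\le C\int_0^t\cD\dd s$. By Gronwall's lemma, $\cD=0$ on $[0,T]$. The ultrafilter was arbitrary, so $\int_0^T\E|p|^2\dd t\to0$. By \eqref{W8} and \eqref{W9}, relation \eqref{C1} holds at every time. Hence $\pi_t=\vr_t\otimes\vr_t$, and $\cD(t)=0$ means that $\cK_h(t)\to\cU(\vr_t)$. Lemma \ref{LE} completes the proof of our main result.

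\begin{Theorem}[Large $N$ limit of the quantum dynamics]\label{T}
Let $d\ge2$, $\lambda>0$, $\gamma=(d-1)\lambda$, and let $h\to0$ with $N=N_h$ arbitrary. Let $[\vr,v,b]$ be a regular solution of {\rm(\ref{i2}--\ref{i4})} on $[0,T]$. Let $\Psi_h$ be states solving \eqref{i1} such that $\Psi_h(0)$ converges to $[\vr_0,v(0),b(0)]$ in the sense of Definition \ref{DC}.

Then $\Psi_h(t)$ converges to $[\vr_t,v(t),b(t)]$ for every $t\in[0,T]$. Moreover,
\[
\E|u-v(t,X)|^2\to0,\qquad\E|B-b(t,X)|^2\to\frac\gamma2\iint|x-y|\dd\vr_t(x)\dd\vr_t(y).
\]
\end{Theorem}

\section{Dust and membranes}
\label{A}

We now show that the hypotheses of Theorem \ref{T} are met by large classes of data.

\subsection{Initial states}

\begin{Proposition}\label{PD}
Let $\vr_0$ be a compactly supported probability measure and $v_0,b_0\in C_c^\infty(\R^d)$. Suppose that $v_0=\nabla\phi$ on $\supp\vr_0$ for some $\phi\in C_c^\infty(\R^d)$. Suppose also that there are $X^h\in\Her^d$, bounded in the operator norm, with
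\begin{equation}\label{A1}
\tau F(X^h)\to\int F\dd\vr_0\quad\mbox{for all }F\in\cA,\qquad|B(X^h)-b_0(X^h)|\to0.
\end{equation}
Then there are states converging to $[\vr_0,v_0,b_0]$.
\end{Proposition}

\begin{proof}
Let $\mathsf D=h\,DB(X^h)$ and $\Omega=(\mathsf D^*\mathsf D+\delta^2)^{1/2}$, acting on $\Her^d$. The operators $\mathsf D$ are uniformly bounded. Since $X^h$ is bounded, $\mathsf D$ agrees with a fixed matrix over $\cA_2$ whose symbol is $-\ii z\wedge$ on $\supp\vr_0\times\supp\vr_0$. Approximate the square root by polynomials. Then \eqref{O4} and \eqref{A1} give
\[
N^{-2}\Tr\Omega\to\iint\Big((d-1)\sqrt{|z|^2+\delta^2}+\delta\Big)\dd\vr_0\dd\vr_0.
\]

Let $A$ be a centred Gaussian vector in $\Her^d$ with covariance $\frac\lambda{2N^2}\Omega^{-1}$. Let $\psi^2$, with $\psi>0$, be the density of $X=X^h+hA$. Then $\kappa\nabla\log\psi=-\Omega A$ and
\[
B_{jk}(X)=B_{jk}(X^h)+(\mathsf DA)_{jk}-\ii h[A_j,A_k].
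\]
The covariance of $A$ is at most $\lambda/(2\delta N^2)$ times the identity. By Jensen's inequality and the fourth moment of the Gaussian unitary ensemble, $\E\tau(A_j^4)\le C\delta^{-2}$. So \eqref{C1} holds, and $\E|B-b_0(X)-\mathsf DA|^2\to0$. Furthermore,
\[
\frac12\E\big(|\Omega A|^2+|\mathsf DA|^2\big)\le\frac\lambda{2N^2}\Tr\Omega\le\cU(\vr_0)+C\delta+o(1).
\]

Let $\psi_0^2$ be the average of $\psi^2$ over the unitary group. Averaging does not change expectations of invariant functions. By convexity, it does not increase $\int|\nabla\psi|^2$. The function
\[
\Psi=\psi_0\exp\big(\ii\,\tau\phi(X)/\kappa\big)
\]
is a state. Its velocity $u=\nabla\tau\phi(X)$ is an element of $\cA^d$ with the symbol $\nabla\phi$, so $\E|u-v_0(X)|^2\to0$. Therefore $\limsup\cK_h\le\cU(\vr_0)+C\delta$. Let $\delta\to0$ slowly with $h$ and apply Lemma \ref{LE}.
\end{proof}

If $b_0=0$, then \eqref{A1} holds for diagonal matrices whose empirical measures converge to $\vr_0$. We obtain the following.

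\begin{Corollary}[Dust]\label{CD}
Let $[\vr,v,0]$ be a regular solution on $[0,T]$ with potential initial velocity. Let $N\to\infty$ and $h\to0$, with no relation between them. Then states converging to the initial data exist. For every such family, the solutions of \eqref{i1} converge to $[\vr_t,v(t),0]$ for all $t\in[0,T]$.
\end{Corollary}

Now let $\Sigma$ be a closed connected surface with an area form of total area $2\pi a$. We recall the Berezin--Toeplitz quantization, see Bordemann, Meinrenken and Schlichenmaier \cite{BMS} and Ma and Marinescu \cite[Chapter 7]{MM}. For large $k$, let $h=a/k$ and $N=k+1-{\rm genus}(\Sigma)$. There are linear maps $\mathcal T_k$ from $C^\infty(\Sigma)$ to $N\times N$ matrices, unital and sending real functions to $\Her$, such that
\begin{gather*}
\|\mathcal T_kf\|_{\rm op}\le\sup|f|,\qquad\tau(\mathcal T_kf)\to\int f\dd\mu,\\
\|\mathcal T_kf\,\mathcal T_kg-\mathcal T_k(fg)\|_{\rm op}\to0,\qquad\|\{\mathcal T_kf,\mathcal T_kg\}-\mathcal T_k\{f,g\}\|_{\rm op}\to0.
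\end{gather*}

\begin{Corollary}[Membranes]\label{CM}
Let $x(t,\cdot):\Sigma\to\R^d$, $t\in[0,T]$, be a smooth family of embeddings solving \eqref{i5}. Suppose that it satisfies the light-cone constraint: the one-form $\partial_tx\cdot{\rm d}x$ is exact at $t=0$. Let $h$ and $N$ be as above. Then there is a regular solution with
\[
\vr_t=x(t)_\#\mu,\qquad v(t,x)=\partial_tx,\qquad b_{jk}(t,x)=\{x_j,x_k\}\quad\mbox{on }\Sigma,
\]
and states converging to its initial data exist. For every such family, the solutions of \eqref{i1} converge to $[\vr_t,v(t),b(t)]$ for all $t\in[0,T]$.
\end{Corollary}

\begin{proof}
Extend $\partial_tx$ to a compactly supported field $v$. Extend $\{x_j,x_k\}$ at $t=0$ to a field $b_0$, and solve the linear equation \eqref{i4}. The quantities $b_{jk}(t,x(t,\sigma))$ and $\{x_j,x_k\}(t,\sigma)$ solve the same linear ordinary differential equation, so they agree. Then \eqref{i5} is equivalent to \eqref{i3}. Condition (a) holds because $\Sigma$ is two-dimensional.

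By the constraint, the tangential part of $v(0)$ is the gradient of a function on the surface. Extending this function with the right normal derivative gives $\phi$. For $X^h_j=\mathcal T_k(x_j(0))$, polynomial approximation shows that $\|F(X^h)-\mathcal T_k(F\circ x(0))\|_{\rm op}\to0$ for all $F\in\cA$. This implies \eqref{A1}. It remains to apply Proposition \ref{PD} and Theorem \ref{T}.
\end{proof}

\subsection{Regular solutions}

Writing a geometric wave equation as a symmetric system for augmented Eulerian variables is an idea familiar from Brenier \cite{Br}. Here it gives local existence.

\begin{Proposition}\label{PE}
Let $\Sigma$ be either $\R^d$ or a closed submanifold of dimension $n\ge2$. Let $\vr_0$ have a smooth compactly supported density on $\Sigma$, and let $v_0,b_0\in C_c^\infty(\R^d)$. Then a regular solution with these data exists for some $T>0$.
\end{Proposition}

\begin{proof}
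Put $n=d$ if $\Sigma=\R^d$. Let $\chi\in C_c^\infty(\Sigma)$ equal $1$ on $\supp\vr_0$, and let $G(q)=q/|q|$. For $x:\Sigma\to\R^d$ close to the inclusion in $C^1$, set
\[
\mathsf F[x](\sigma)=-\gamma\chi(\sigma)\int G\big(x(\sigma)-x(\sigma')\big)\dd\vr_0(\sigma').
\]
In a chart, the part of the integral near the diagonal is an integral over $|\xi|\le c$ of $G(q_\xi)$ times a smooth weight, where $q_\xi=(x(\cdot)-x(\cdot+\xi))/|\xi|$. The function $q_\xi$ takes values in a fixed annulus. We have $\|q_\xi\|_{L^\infty}\le C\|x\|_{C^1}$ and $\|q_\xi\|_{H^s}\le C\|x\|_{H^s}/|\xi|$, and the same bounds hold for differences. The factor $1/|\xi|$ is integrable because $n\ge2$. Away from the diagonal, $G$ is smooth. For $s>n/2+1$, Moser's inequalities therefore give
\[
\|\mathsf F[x]\|_{H^s}\le C_s(1+\|x\|_{H^s}),
\]
and show that $\mathsf F$ is Lipschitz on bounded subsets of $H^s$. Here the norms of $x$ are taken on a fixed bounded neighbourhood of $\supp\chi$.

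Let $\mathsf E:H^{s-(d-n)/2}(\Sigma)\to H^s(\R^d)$ be an extension operator for all large $s$, with values supported in a fixed ball. Replace the right-hand side of \eqref{i3} by $(\mathsf E\mathsf F[\Xi_t|_\Sigma])\circ\Xi_t^{-1}$, and impose \eqref{i3} and \eqref{i4} on all of $\R^d$. This system for $(v,b)$ is symmetric hyperbolic. Indeed, apart from transport, its principal symbol is built from $\beta\mapsto\beta\zeta$ and its adjoint $p\mapsto p\wedge\zeta$, where $\zeta_k=\sum_lb_{lk}\xi_l$.

By the trace theorem and the bounds above, the source term satisfies tame estimates in $H^s$. On bounded subsets of $C([0,T];H^s)$, it is a Lipschitz function of $v$ in the norm of $C([0,T];H^{s-1})$. The standard iteration for symmetric systems \cite[Chapter 2]{Ma} is thus bounded in $H^s$ and contracting in $H^{s-1}$ for small $T$. The tame estimates propagate smoothness on the same interval. The coefficients of the system vanish where $v=b=0$, so all iterates are supported in a fixed ball. Condition (a) holds since $n\ge2$.
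\end{proof}

\begin{Remark}
There are also global solutions. Let $d=6$, let $\Sigma$ be the unit sphere, and put $x=c(t)\otimes\sigma$ with $c(t)\in\R^2$. The mean chord of the unit sphere is $4/3$, so \eqref{i5} reduces to
\[
\ddot c=-2|c|^2c-\frac{2\gamma}3\frac c{|c|}.
\]
The form $\partial_tx\cdot{\rm d}x$ vanishes. If $c\wedge\dot c\ne0$, then $c$ never vanishes, and Corollary \ref{CM} applies for every $T$.
\end{Remark}

\section{Conclusion}
\label{C}

Theorem \ref{T} justifies the time-dependent Born--Oppenheimer picture of the bosonic matrix model for regular flows, uniformly in $N$. The initial states are restricted only through their density, currents and energy. In the scaling \eqref{i1}, the quantized membrane does not follow the relativistic membrane equation. It follows the nonlocal equation \eqref{i5}, and the additional force is proportional to the number $d-1$ of transverse polarizations. At fixed $N$, case (b) of Definition \ref{DR} gives the classical $N$-body problem with a linear pair potential, up to the first collision.

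The theorem gives no rate of convergence. It does not cover times after the flow of $v$ degenerates, or after the membrane touches itself. In that case $v$ ceases to be Lipschitz on the support of $\vr$, and the bound on $\eta$ in Section \ref{W} is lost. Whether a Vlasov equation describes the later evolution is left open. The strongly coupled regime, in which $h$ stays fixed as $N\to\infty$, is a different problem and is not addressed here.

\end{document}
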